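\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

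\title{Equivariant rigidity and linear inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the irreducible closures of Bialynicki-Birula cells in a
  projective variety with a linear $\Gm$-action are exactly the cases of
  equality in a linear inequality on equivariant classes. They are therefore
  equivariantly rigid, whatever the singularities and the fixed locus of the
  variety. This extends theorems of Buch--Chaput--Perrin and Gonzales--Lowen.
  We also determine what remains of the rigidity of convex subvarieties when
  the fixed points are not fully definite. Projectivity cannot be weakened to
  completeness: we construct a non-singular complete toric variety in which a
  cell closure has the same class as another irreducible subvariety.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus $T$ act on a variety $X$. A closed $T$-stable subvariety $\Omega$ is
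\emph{equivariantly rigid} when no other such subvariety has a non-zero multiple
of $[\Omega]$ as its class in the equivariant Chow group $A^T_*(X)$. Buch,
Chaput, and Perrin \cite{BCP} introduced this counterpart of the classical
rigidity of Schubert varieties (see e.g.\ \cite{RT,HM}) and established it for
Richardson varieties. They call $\Omega$ \emph{$T$-convex} if it contains every
closed $T$-stable subvariety whose fixed points it contains, and they call a
fixed point \emph{fully definite} if its tangent weights lie in an open
half-space. Their main theorem concerns a non-singular projective variety with
finitely many fixed points. It says that the closures of the Bialynicki-Birula
cells are convex if the cells form a stratification, and that irreducible convex
subvarieties are equivariantly rigid if all fixed points are fully definite.

Gonzales and Lowen \cite{GL} then showed that cell closures need not be
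$\Gm$-convex, but are rigid nevertheless. Their result \cite[Thm.~F]{GL} applies
to a non-singular complete $\Gm$-variety with finitely many fixed points whose
decomposition is filtrable. It gives a stronger property, which we simply call
\emph{rigid}: no other effective $\Q$-linear combination of stable subvarieties
has the same class.

In this paper we remove the assumptions that $X$ is non-singular and that the
fixed points are isolated, and we replace the uniqueness statement with an
inequality. Each connected component $F$ of $X^{\Gm}$ defines a cell $X_F^+ = \{x
\in X \mid \lim_{s\to 0} s.x \in F\}$. We say that $X$ is \emph{filtrable} if the
components $F$ can be ordered so that every non-trivial orbit runs from a
component to a strictly later one. All $T$-varieties are assumed to be covered by
$T$-stable affine open subsets, which is automatic for normal varieties. The
degree of a subvariety of a non-projective variety is defined in
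Section~\ref{sec:actions}. The following statement combines
Theorems~\ref{thm:cells}, \ref{thm:weak}, and~\ref{thm:counter} with
Corollary~\ref{cor:cells}.

\begin{mainthm}
  {\rm(a)} Let $X$ be a closed $\Gm$-stable subvariety of a projective space, or
  more generally a complete filtrable $\Gm$-variety with projective fixed locus.
  For each $d$ there is a linear form $\lambda : A_d^{\Gm}(X) \to \Q$ such that
  every irreducible closed stable subvariety $Z$ of dimension $d$ satisfies
  \[
    \lambda[Z] = 0 \ \text{ if $Z$ is a cell closure,} \qquad
    \lambda[Z] \geq \deg Z \ \text{ otherwise.}
  \]
  Every effective combination of irreducible cell closures is rigid.\smallskip

  \noindent{\rm(b)} Let $X$ be a complete $T$-variety with finitely many fixed
  points. An irreducible $T$-convex subvariety $\Omega$ is the only irreducible
  closed $T$-stable subvariety whose class is a multiple of $[\Omega]$.\smallskip

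  \noindent{\rm(c)} There is a non-singular complete toric variety with a
  $\Gm$-action that contains a cell closure $\Omega$ and an irreducible closed
  stable subvariety $Z \neq \Omega$ with $[Z] = [\Omega]$.
\end{mainthm}

When $X$ is non-singular and projective, all cells are irreducible \cite{BB}, so
part (a) shows that every cell closure of every $\Gm$-action is rigid. The
inequality adds to \cite{GL} even for isolated fixed points. A single number
decides whether an effective cycle $\alpha$ is a combination of cell closures,
and its other components have total degree at most $\lambda[\alpha]$. Allowing
singularities also lets us treat varieties that are only projective over an
affine cone, such as cotangent bundles of flag varieties.

Part (b) removes full definiteness from the second half of the theorem of
\cite{BCP}. For $T=\Gm$ and $X$ non-singular, a result of this kind is in
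\cite[\S8]{GL}. The restriction to irreducible competitors is necessary, even for
non-singular projective $X$ (Example~\ref{ex:triangle}). For arbitrary cycles we
use a stronger form of convexity, which is the exact condition needed by the
localization argument in rank one. We also show that a cell closure can fail to
be $T$-convex when all fixed points are fully definite
(Example~\ref{ex:hexagon}). This settles the part of \cite[Question~5.5]{BCP}
that concerns $T$-convexity.

One would like cell closures to be rigid in every non-singular complete variety.
Part (c) disproves this in a strong form. Its main ingredient is an irreducible
subvariety of a non-singular complete toric variety that is rationally equivalent
to zero. We show in addition that neither filtrability nor projectivity of the
fixed locus can be omitted from (a). One case is left open, see
Question~\ref{q:open}.

Section~\ref{sec:actions} sets up notation and proves two general lemmas. In
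Section~\ref{sec:mult} we compare the equivariant multiplicities of a subvariety
with its degree. The estimates are applied to convex subvarieties in
Section~\ref{sec:convex}, to cells in Section~\ref{sec:cells}, and to flag
varieties in Section~\ref{sec:flag}. Section~\ref{sec:cycles} discusses the
hypotheses of (a), and Section~\ref{sec:null} proves (c).

\section{Torus actions and degrees}\label{sec:actions}

The ground field $\bK$ is algebraically closed, of any characteristic. A variety
is a reduced separated scheme of finite type, possibly reducible. As stated
above, a $T$-variety is required to have a cover by stable affine open subsets.
Normal varieties have such covers, and normal projective $T$-varieties embed
equivariantly in the projective space $\bP(V)$ of lines in a representation
\cite{Su}.

A \emph{prime} of a $T$-variety $X$ is an irreducible closed $T$-stable
subvariety, and a \emph{$T$-cycle} is a $\Q$-linear combination of primes. Chow
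groups have rational coefficients. An effective $T$-cycle is \emph{rigid} if no
other effective $T$-cycle has the same class in $A_*^T(X)$. A rigid prime
$\Omega$ is equivariantly rigid in the sense of \cite{BCP}. Indeed, if
$[Z]=c[\Omega]$, compare $\Omega$ with $c^{-1}Z$ when $c>0$, and with
$Z+(1-c)\Omega$ when $c<0$. A cocharacter $\rho : \Gm \to T$ makes $X$ a
$\Gm$-variety with fixed locus $X^\rho$, and gives a map $A_*^T(X) \to
A_*^{\Gm}(X)$. A $T$-cycle that is rigid for $\rho$ is therefore rigid for $T$.
We have $X^\rho = X^T$ for all $\rho$ outside finitely many hyperplanes.

Let $X$ be a complete $\Gm$-variety. We write $0.x$ and $\infty.x$ for the limits
of $s.x$ as $s \to 0$ and $s \to \infty$. A \emph{fixed component} is a connected
component of $X^{\Gm}$. Thus $X$ is filtrable if its fixed components can be
numbered $F_1,\dots,F_n$ so that, for non-fixed $x$, the conditions $0.x \in F_i$
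and $\infty.x \in F_j$ imply $i<j$. For non-singular varieties with finitely many
fixed points this is the usual notion \cite[Thm.~A]{GL}. If $X \subset \bP(V)$,
then each fixed component lies in $\bP(V_a)$ for some weight space $V_a$, and
ordering by $a$ shows that $X$ is filtrable.

\begin{defn}
  Let $W \subset X$ be closed and stable. A fixed component $F$ of $X$ is
  \emph{attractive for $W$} if $W \cap X_F^+$ is a non-empty open subset of $W$
  and $x \mapsto 0.x$ is an affine morphism $W \cap X_F^+ \to W \cap F$.
\end{defn}

\begin{lemma}\label{lem:attractive}
  Assume that $W$ meets $F$, and that no non-fixed point $y \in W$ satisfies
  $\infty.y \in F$. Then $F$ is attractive for $W$.
\end{lemma}
\begin{proof}
  Let $U = \Spec R$ be a stable affine neighborhood in $W$ of a point $z \in W
  \cap F$. After inverting an invariant function, we may assume that all
  irreducible components of $U$ contain $z$. Let $R_k$ consist of the functions
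  with $f(s.x) = s^k f(x)$. We claim that $R_k=0$ for $k<0$. This can be checked
  on each component, so we may suppose for its proof that $R$ is a domain.

  Let $\fm \subset R_0$ be the ideal of $z$. Suppose that some homogeneous $f$ of
  negative degree is non-zero at a point $y \in V(\fm R)$. If $g$ is homogeneous
  of positive degree, then $f^ag^b \in \fm$ for suitable $a,b>0$, so $g(y)=0$.
  Hence $y$ is non-fixed and $\infty.y=z$, which is excluded. The generators of
  negative degree are therefore nilpotent in $R/\fm R$, so $R_k = \fm R_k$ for $k
  \ll 0$. As $R_k$ is a finitely generated torsion-free $R_0$-module, Nakayama's
  lemma gives $R_k=0$ for $k \ll 0$. The claim follows by taking powers.

  The limit map on $U$ is now the morphism $U \to \Spec R_0 = U^{\Gm}$. Its image
  is connected, hence equal to $U \cap F$. A point of $W$ with limit in $U$ lies
  in $U$, so $U$ is the full inverse image of $U \cap F$. These sets $U$ cover $W
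  \cap X_F^+$.
\end{proof}

The lemma applies when $F=\{p\}$ is a point of $W$ and all weights of $T_pW$ are
positive, since an orbit ending at $p$ would contribute a negative weight.

If $f : U \to \bP^m$ is a locally closed embedding and $Z \subset U$ is closed
and irreducible, let $\deg_f Z$ be the degree of the closure of $f(Z)$.

\begin{lemma}\label{lem:degree}
  Given two such embeddings $f$ and $g$ of $U$, there is a constant $C$ such that
  $\deg_g Z \leq C \deg_f Z$ for all $Z$.
\end{lemma}
\begin{proof}
  By Noetherian induction we may replace $U$ with a non-empty open subset. We may
  therefore assume that $g$ is given by forms of some degree $k$ in the
  coordinates of $f$, without common zeros on $U$. A general linear space of
  codimension $d = \dim Z$ meets $g(Z)$ in $\deg_g Z$ points. These are isolated
  points of the intersection of $\ov{f(Z)}$ with $d$ hypersurfaces of degree $k$.
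  Their number is at most $k^d \deg_f Z$ by the refined B\'ezout theorem
  \cite[\S12.3]{Fu}.
\end{proof}

For any variety $X$, fix a finite partition into locally closed subsets embedded
in projective spaces. We define $\deg Z$ by using the piece that contains the
generic point of $Z$. By Lemma~\ref{lem:degree}, other choices change this
positive integer by a bounded factor, which does not affect our statements. For
$X \subset \bP(V)$ we use the ordinary degree.

\section{Equivariant multiplicities}\label{sec:mult}

Let $X$ be a $\Gm$-variety, and let $t$ be the first Chern class of the character
of weight one. The localization theorem \cite{Br,EG2} states that push-forward
gives an isomorphism $A_*(X^{\Gm})[t,t^{-1}] \cong A^{\Gm}_*(X)[t^{-1}]$. The
component of a class $\alpha$ along a fixed component $F$ is its
\emph{equivariant multiplicity} $e_F(\alpha) \in A_*(F)[t,t^{-1}]$.
Multiplicities commute with Chern classes, with restriction to stable open
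subsets, and with proper push-forward, where one sums over the components that
map into $F$. In particular, $e_F(Z)=0$ if $Z \cap F = \emptyset$. If $Z$ is
non-singular along $Z \cap F$, then $e_F(Z)$ is $[Z \cap F]$ divided by the top
equivariant Chern class of its normal bundle in $Z$.

For $\alpha \in A_d^{\Gm}(X)$ we can write $e_F(\alpha) = \sum_j \alpha_j
t^{j-d}$ with $\alpha_j \in A_j(F)$. If $F$ is projective with a chosen ample
class $h$, we set
\[
  e_{F,j}(\alpha) = \int_F h^j \cap \alpha_j \ \in \Q \,.
\]
In the next two lemmas $h$ is the hyperplane class. Set $\zeta = c_1(\cO(1))$ in
$A^*_{\Gm}(\bP(V))$. A coordinate of weight $b$ defines a hyperplane of class
$\zeta+bt$, and this class restricts to $h+(b-a)t$ on $\bP(V_a)$. The first lemma
is proved by repeated slicing, an idea related to Knutson's formula \cite{Kn}.

\begin{lemma}\label{lem:upper}
  Let $X \subset \bP(V)$ be closed and stable, $F \subset \bP(V_a)$ a fixed
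  component of $X$, and $Z \subset X$ a prime of dimension $d$. Then
  \[
    e_F(Z) = \sum_i \frac{m_i\,[Y_i]}{\prod_{k=1}^{d-\dim Y_i}
    (h+(b_{ik}-a)t)} \,,
  \]
  where $Y_i \subset F$ is irreducible, $m_i>0$, each $b_{ik} \neq a$ is a weight
  of $V$, and $\sum m_i \deg Y_i \leq \deg Z$.
\end{lemma}
\begin{proof}
  If $Z \subset \bP(V_a)$, then $e_F(Z)$ is $[Z]$ or $0$. Otherwise some
  coordinate of weight $b \neq a$ defines a hyperplane $H \not\supset Z$. Then $Z
  \cdot H$ is an effective $\Gm$-cycle of dimension $d-1$ and degree at most
  $\deg Z$, and $(h+(b-a)t)\, e_F(Z) = e_F(Z \cdot H)$. Now use induction on $d$.
\end{proof}

\begin{lemma}\label{lem:lower}
  Assume that all weights of $V$ are non-negative, and set $P = \bP(V_0)$. For
  each $d$ there are $c_0,\dots,c_d \in \Q$ such that $\sum_j c_j\, e_{P,j}(Z)
  \geq \deg Z$ for all primes $Z \subset \bP(V)$ of dimension $d$ that meet $P$.
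\end{lemma}
\begin{proof}
  We may assume $d \geq 1$. Fix a basis of weight vectors. If $\Lambda$ is a
  coordinate $d$-plane with $\dim(\Lambda \cap P) = k \geq 0$, then $e_P(\Lambda)
  = [\Lambda \cap P]/\prod_{i=1}^{d-k}(h+a_it)$ with all $a_i>0$. Thus
  $e_{P,k}(\Lambda)>0$, and $e_{P,j}(\Lambda)=0$ for $j>k$. We can therefore
  choose $c_0,c_1,\dots,c_d$, in this order, so that $\sum c_j e_{P,j}(\Lambda)
  \geq 1$ for each of the finitely many planes $\Lambda$.

  It remains to write $[Z]$ as a sum of $\deg Z$ classes $[\Lambda]$. Choose a
  coordinate hyperplane $H \not\supset Z$ of weight zero, and let $o \in P$ be
  the coordinate point outside $H$. Passing to initial ideals preserves
  equivariant classes \cite[Ch.~8]{MS}, so $Z \cdot H$ has the class of a sum of
  $\deg Z$ coordinate $(d-1)$-planes in $H$. Let $\Lambda_i$ be their joins with
  $o$. Then $\zeta \cdot ([Z]-\sum[\Lambda_i]) = 0$. The ring $A^*_{\Gm}(\bP(V))$
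  is the quotient of $\Q[\zeta,t]$ by one relation of degree $\dim V$, while this
  equation has degree $\dim V - d$. Hence $[Z] = \sum [\Lambda_i]$.
\end{proof}

Multiplicities at attractive isolated fixed points are known to be non-zero, see
\cite[\S4.4]{Br} and \cite[\S3]{BCP}. We need the following uniform version.

\begin{prop}\label{prop:bounds}
  Let $X$ be a complete $\Gm$-variety, $W \subset X$ a closed stable subvariety,
  and $F$ a projective fixed component that is attractive for $W$. For each $d$
  there is a linear form $\nu$ on $A_d^{\Gm}(X)$, depending only on $e_F$, and a
  constant $C$, such that all primes $Z \subset X$ of dimension $d$ satisfy:
  \begin{enumerate}
    \item $\nu[Z]=0$ if $Z \cap F = \emptyset$;
    \item $\nu[Z] \geq \deg Z$ if $Z \subset W$ and $Z \cap F \neq \emptyset$;
    \item $|\nu[Z]| \leq C \deg Z$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Fix an ample line bundle $L$ on $F$ and set $h=c_1(L)$. We take $\nu$ to be a
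  linear combination of the forms $e_{F,j}$, so (1) is clear.

  Set $W^+ = W \cap X_F^+$ and let $\pi : W^+ \to W \cap F$ be the limit map. The
  algebra $\pi_*\cO_{W^+} = \bigoplus_{k \geq 0} \cR_k$ is generated over $\cR_0
  = \cO_{W \cap F}$ by finitely many coherent sheaves $\cR_1,\dots,\cR_r$. Choose
  $n$ so that $L^n$ is very ample and $\cR_k \otimes L^n$ is globally generated
  for $k \leq r$, and set $V_k = H^0(\cR_k \otimes L^n)^\vee$ for $0 \leq k \leq
  r$. Since $\pi$ is affine, we obtain an equivariant closed embedding $W^+
  \subset \bP(V) \ssm \bP(V_{>0})$. For $Z$ as in (2), let $Z'$ be the closure of
  $Z \cap W^+$ in $\bP(V)$. Then $Z'$ meets $P=\bP(V_0)$, and $e_{P,j}(Z') = n^j
  e_{F,j}(Z)$. The ratio $\deg Z/\deg Z'$ is bounded by Lemma~\ref{lem:degree},
  so Lemma~\ref{lem:lower} provides a form $\nu$ satisfying (2).

  For (3) we show, by Noetherian induction on the closed stable subvariety $Y
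  \subset X$, that $e_{F,j}(Z)/\deg Z$ is bounded for primes $Z \subset Y$. We
  may assume that $Y$ is irreducible. The equivariant Chow lemma \cite{Su},
  followed by normalization, gives a closed stable subvariety $\wt Y$ of a
  projective space and an equivariant morphism $\phi : \wt Y \to Y$ that is an
  isomorphism over a dense stable open subset $U$. Primes disjoint from $U$ are
  covered by induction. Any other prime $Z$ has a strict transform $\wt Z$, and
  $\deg \wt Z/\deg Z$ is bounded by Lemma~\ref{lem:degree}.

  Let $\tilde h$ be the hyperplane class of $\wt Y$. By Lemma~\ref{lem:upper},
  each fixed component $\wt F$ that maps into $F$ contributes to $e_{F,j}(Z)$ a
  sum
  \[
    \sum_{i\,:\,\dim Y_i \geq j} m_i\, \epsilon_i \int_{Y_i} (\phi^*h)^j\,
    \tilde h^{\dim Y_i - j} \,,
  \]
  where $\sum m_i \deg Y_i \leq \deg \wt Z$, and the numbers $\epsilon_i$ belong
  to a finite set independent of $Z$. Choose $M$ so that $M \tilde h - \phi^*h$
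  is ample on $\wt F$. As $\phi^*h$ is nef, each integral lies between $0$ and
  $M^j \deg Y_i$. This proves (3).
\end{proof}

\section{Rigidity of convex subvarieties}\label{sec:convex}

In this section $X$ is a complete $T$-variety and $\Omega \subset X$ is a closed
$T$-stable subvariety.

\begin{thm}\label{thm:weak}
  Assume that $X^T$ is finite and that $\Omega$ is irreducible and $T$-convex. If
  $Z$ is a prime such that $[Z] = c\,[\Omega]$ for some $c \in \Q$, then
  $Z=\Omega$.
\end{thm}
\begin{proof}
  For each $p \in Z^T$, choose a stable affine neighborhood $\Spec R_p$ in $Z$.
  If $R_p^T \neq \bK$, some non-zero invariant function vanishes at $p$, and it
  then vanishes at all points $z$ with $p \in \ov{T.z}$. Since $Z^T$ is finite,
  for general $z \in Z$ every fixed point $p$ of $\ov{T.z}$ satisfies $R_p^T =
  \bK$.

  Consider such a point $p$; at least one exists because $X$ is complete. Since
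  $R_p$ is a domain, no non-empty sum of weights of the maximal ideal of $p$ is
  zero. There is therefore a cocharacter $\rho$, with $X^\rho=X^T$, for which all
  weights of $T_pZ$ are positive. Lemma~\ref{lem:attractive} and
  Proposition~\ref{prop:bounds} give $e_p(Z) \neq 0$ for this $\Gm$-action, so $p
  \in \Omega$. By convexity $\ov{T.z} \subset \Omega$, and hence $Z \subset
  \Omega$. Since $[Z] \neq 0$, the dimensions of $Z$ and $\Omega$ agree.
\end{proof}

\begin{example}\label{ex:triangle}
  The theorem fails for reducible $Z$. Let $\Gm$ act on $\bP^2$ with weights
  $(-1,0,1)$ and on $\bP^3$ with weights $(4,0,-4,-1)$. The hypersurface
  \[
    X = \{ x_0^4y_0 + x_1^4y_1 + x_2^4y_2 + x_0x_1x_2^2\,y_3 = 0 \}
    \subset \bP^2 \times \bP^3
  \]
  is stable with finitely many fixed points. It is a $\bP^2$-bundle over $\bP^2$,
  so it is non-singular and $A_*^{\Gm}(X)$ is free over $\Q[t]$. Its fiber over
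  $[0,0,0,1] \in \bP^3$ is the union of the three lines $L_i=\{x_i=0\}$. A point
  with both limits in $L_1$ has a fixed image in $\bP^3$, so it lies in this
  fiber, and then in $L_1$. Thus $L_1$ is convex. At the three corners, the
  multiplicities of $L_1$ are $(\frac{1}{2t},0,-\frac{1}{2t})$, and those of $L_0
  \cup L_2$ are $(\frac1t,0,-\frac1t)$. Hence $[L_0 \cup L_2] = 2[L_1]$, and
  $L_1$ is not equivariantly rigid.
\end{example}

\begin{defn}
  The subvariety $\Omega$ is \emph{strongly convex} if, for every closed
  $T$-stable subvariety $W \not\subset \Omega$, there is a cocharacter $\rho$ and
  a projective component $F$ of $X^\rho$ that is attractive for $W$ and disjoint
  from $\Omega$.
\end{defn}

\begin{lemma}\label{lem:strong}
  The following subvarieties are strongly convex.
  \begin{enumerate}
    \item Intersections of strongly convex subvarieties.
    \item Convex subvarieties $\Omega$ such that all points of $X^T \ssm \Omega$
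    are fully definite in $X$.
    \item Closed unions of cells, for any cocharacter $\rho$ such that $X$ is
    filtrable and $X^\rho$ is projective.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (1) is immediate. Let $W \not\subset \Omega$. In case (2) there is a point
  $p \in W^T \ssm \Omega$, and we take $F=\{p\}$, with $\rho$ positive on $T_pX$.
  In case (3), a point $x$ lies in $\Omega$ if and only if $0.x$ does. So there
  is a first fixed component $F$ that meets $W$ and is disjoint from $\Omega$. If
  $y \in W$ were non-fixed with $\infty.y \in F$, then $y \notin \Omega$, and
  $0.y$ would lie in an earlier such component. Hence Lemma~\ref{lem:attractive}
  applies.
\end{proof}

In view of this lemma, the next result contains both \cite[Thm.~4.3]{BCP} and the
rigidity of irreducible intersections of opposite strata proved in
\cite[Thm.~G]{GL}.

\begin{thm}\label{thm:strong}
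  Let $\Omega$ be strongly convex. For each $d$ there is a linear form $\lambda$
  on $A_d^T(X)$ such that, for primes $Z$ of dimension $d$, we have
  $\lambda[Z]=0$ if $Z \subset \Omega$, and $\lambda[Z] \geq \deg Z$ otherwise.
  If $\Omega$ is irreducible, and $X$ is filtrable with projective fixed locus
  for some cocharacter, then $\Omega$ is rigid.
\end{thm}
\begin{proof}
  Set $W_1=X$. As long as $W_i \neq \Omega$, choose $\rho_i$ and $F_i$ for $W_i$
  as in the definition, and set $W_{i+1} = W_i \ssm X_{F_i}^+$. This is a smaller
  closed $T$-stable subvariety containing $\Omega$, so the process stops with
  $W_{n+1}=\Omega$. Let $\cS_i$ be the set of $d$-dimensional primes contained in
  $W_i$ but not in $W_{i+1}$. These are the $d$-dimensional primes of $W_i$ that
  meet $F_i$.

  Let $\nu_i$ be the form given by Proposition~\ref{prop:bounds} for
  $(\rho_i,F_i,W_i)$, let $C$ be a common constant, and set $\lambda = \sum a_i
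  \nu_i$. Then $\lambda$ vanishes on the primes of $\Omega$. A prime $Z \in
  \cS_i$ is disjoint from $F_j$ for $j<i$, so
  \begin{equation}\label{eq:triangular}
    \lambda[Z] = a_i\, \nu_i[Z] + \sum_{j>i} a_j\, \nu_j[Z] \,.
  \end{equation}
  Choose $a_n,\dots,a_1$, in this order, by $a_i = 1 + C\sum_{j>i}|a_j|$. Then
  \eqref{eq:triangular} is at least $\deg Z$.

  For the last claim, an effective cycle of class $[\Omega]$ is supported on
  $\Omega$, so it has the form $c\,\Omega+\beta$ with $\beta$ of smaller
  dimension. The empty set is strongly convex by Lemma~\ref{lem:strong}(3), so no
  non-zero effective cycle has class zero. Thus $\beta=0$ and $c=1$.
\end{proof}

When $T=\Gm$, a \emph{chain} is a sequence of non-fixed points $y_1,\dots,y_k$
with $\infty.y_i = 0.y_{i+1}$. Its ends are $0.y_1$ and $\infty.y_k$. The orbit
maps extend to $\phi_i : \bP^1 \to X$, and we call $\sum \phi_{i*}[\bP^1]$ the
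cycle of the chain. If $X^{\Gm}$ is finite, the $i$-th term has multiplicity
$1/t$ at $0.y_i$ and $-1/t$ at $\infty.y_i$, so the sum telescopes.

\begin{prop}
  Let $X$ be a connected complete filtrable $\Gm$-variety with finitely many
  fixed points, and let $\Omega \neq \emptyset$. The following are equivalent.
  \begin{enumerate}
    \item $\Omega$ is strongly convex.
    \item Every effective $\Gm$-cycle whose multiplicities vanish outside
    $\Omega$ is supported on $\Omega$.
    \item $\Omega$ contains every chain whose ends it contains.
  \end{enumerate}
\end{prop}
\begin{proof}
  The forms in Theorem~\ref{thm:strong} depend only on multiplicities outside
  $\Omega$, so (1) implies (2). Applying (2) to the cycle of a chain gives (3).
  Assume (3), let $W$ be closed and stable, and let $x \in W \ssm \Omega$. Extend
  the orbit of $x$ in both directions to a maximal chain in $W$, which may reduce
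  to the fixed point $x$. This is possible because $X$ is filtrable. One end of
  this chain lies outside $\Omega$. By Lemma~\ref{lem:attractive} it is
  attractive for $W$, for either the given action or its inverse.
\end{proof}

\section{Rigidity of cell closures}\label{sec:cells}

\begin{thm}\label{thm:cells}
  Let $X$ be a complete filtrable $\Gm$-variety with projective fixed locus. For
  each $d$ there is a linear form $\lambda$ on $A_d^{\Gm}(X)$, depending only on
  equivariant multiplicities, such that, for primes $Z$ of dimension $d$, we have
  $\lambda[Z]=0$ if $Z$ is a cell closure, and $\lambda[Z] \geq \deg Z$
  otherwise.
\end{thm}
\begin{proof}
  Order the fixed components $F_1,\dots,F_n$ as in the definition of filtrable,
  and set $W_i = \bigcup_{j \geq i} X_{F_j}^+$. Then $W_1=X$. If $W_i$ is closed,
  then $F_i$ is attractive for $W_i$ by Lemma~\ref{lem:attractive}, so $W_{i+1}$
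  is closed too. Define $\cS_i$, $\nu_i$, $C$, and $\lambda = \sum a_i \nu_i$ as
  in the proof of Theorem~\ref{thm:strong}. The sets $\cS_i$ partition the primes
  of dimension $d$, and \eqref{eq:triangular} holds for $Z \in \cS_i$.

  Since $X_{F_i}^+$ is open in $W_i$, each $Z \in \cS_i$ is contained in
  $\Omega_i = \ov{X_{F_i}^+}$. We again choose the coefficients in decreasing
  order. If $\Omega_i$ is irreducible of dimension $d$, then $\cS_i =
  \{\Omega_i\}$. As $\nu_i[\Omega_i]>0$, we can choose $a_i$ so that
  \eqref{eq:triangular} vanishes. Otherwise $\cS_i$ contains no cell closure, and
  we take $a_i = 1 + C \sum_{j>i}|a_j|$.
\end{proof}

For Schubert varieties, this inequality is in the spirit of Graham's positivity
theorem \cite{Gr}, which relies on the action of a unipotent group.

\begin{cor}\label{cor:cells}
  Let $X$ be as in Theorem~\ref{thm:cells}, and let $\beta$ be a $\Q$-linear
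  combination of irreducible cell closures. If an effective $\Gm$-cycle $\alpha$
  has the same multiplicities as $\beta$, then $\alpha=\beta$. In particular,
  effective combinations of irreducible cell closures are rigid.
\end{cor}
\begin{proof}
  We may treat each dimension separately. Since $\lambda[\alpha] =
  \lambda[\beta] = 0$, all components of $\alpha$ are cell closures. If $\alpha
  \neq \beta$ and $\Omega_i$ is the first cell closure occurring in
  $\alpha-\beta$, then $\nu_i[\alpha-\beta] \neq 0$, a contradiction.
\end{proof}

The next proof uses an algebraic cut \cite{EG3}. This produces a singular variety
in general, even when $X$ is non-singular.

\begin{cor}\label{cor:semi}
  Let $V$ and $V'$ be representations of $T$, with the weights of $V'$ in an open
  half-space, and let $X \subset \bP(V) \times V'$ be closed and $T$-stable. Let
  $\rho$ be any cocharacter, and let $F$ be a projective component of $X^\rho$
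  whose cell is irreducible. Then $\ov{X_F^+}$ is rigid for $T$.
\end{cor}
\begin{proof}
  Choose a cocharacter $\sigma$ with positive weights on $V'$, and let $S=\Gm$
  act on $X \times \bA^1$ by $s.(x,a) = (\sigma(s).x, sa)$. Let $U$ be the open
  subset where the projection to $V' \times \bA^1$ is non-zero. Twist the
  linearization of $\cO(1)$ so that all $S$-weights of $V$ are negative. Then $U$
  is both the stable and the semistable locus. The geometric quotient $\ov X =
  U/S$ is projective with a $T$-linearized ample line bundle, and contains $X$ as
  the open subset $a \neq 0$.

  Restriction along the homomorphism $T \times S \to T$ defined by $\sigma$,
  followed by flat pullback, gives a map
  \[
    A_d^T(X) \longrightarrow A_{d+1}^{T \times S}(U) \cong A_d^T(\ov X) \,,
  \]
  where the isomorphism is \cite[Thm.~3]{EG1}. It sends the class of a prime to
  the class of its closure. Since $F$ is complete, it is a component of $\ov
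  X^\rho$, and it has the same cell in $X$ and in $\ov X$. Now apply
  Corollary~\ref{cor:cells} to $\ov X$.
\end{proof}

The non-convex cell closures in \cite[Thms.~H and~I]{GL} lie in toric varieties,
and they are convex for the dense torus by \cite[Ex.~5.6]{BCP}. The following
example shows that full definiteness does not restore convexity in general.

\begin{example}\label{ex:hexagon}
  Let $X$ be the $\bP^1$-bundle over $\bP^1 \times \bP^1$ defined by
  \[
    u_0y_0 + u_1y_1 + v_0v_1y_2 = 0
  \]
  in $\bP(\cO(-1,0)^{\oplus 2} \oplus \cO(0,-2))$. Here $[u_0,u_1]$ and
  $[v_0,v_1]$ are coordinates on the base, and $[y_0,y_1,y_2]$ on the fibers. Let
  $T=\Gm^2$, with basic characters $\alpha$ and $\beta$, scale $u_0,y_0,v_1,y_2$
  with weights $\alpha,-\alpha,\beta,-\beta$. Over the chart $u_1=v_0=1$ we have
  the coordinates $u_0$, $v_1$, and $[y_0,y_2]$. The two fixed points there have
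  tangent weights $\alpha$, $\beta$, $\pm(\beta-\alpha)$, so they are fully
  definite. The other three charts are similar, with the signs of $\alpha$ and
  $\beta$ changed.

  Let $\rho$ pair with $\alpha$ and $\beta$ to $2$ and $1$. Then $X^\rho=X^T$.
  The divisor $\Omega=\{y_0=0\}$ is the blow-up of the base at the two points
  $u_1=v_0v_1=0$, and it is the closure of the cell of the point $u_0=v_1=y_0=0$.
  It contains the fibers of $X$ over those two points, and hence all fixed points
  of the surface $\{u_1=0\}$. It does not contain this surface. So $\Omega$ is
  rigid but not $T$-convex.
\end{example}

\section{Richardson and conormal varieties}\label{sec:flag}

Let $X=G/P$ be a flag variety, with $T \subset B \subset P$ and opposite Borel
subgroup $B^-$. Set $X_w = \ov{Bw.P}$ and $X^u = \ov{B^-u.P}$. A Richardson
variety is a non-empty intersection $X_w^u = X_w \cap X^u$; it is irreducible and
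contains $u.P$ and $w.P$. It is rigid for strongly dominant cocharacters by
\cite[Thm.~G]{GL}. We can now treat the walls of the dominant chamber as well.

\begin{thm}
  Let $\rho$ be a dominant cocharacter, with centralizer $L \subset G$. The
  Richardson variety $X_w^u$ is rigid for $\rho$ if and only if it is $L$-stable.
\end{thm}
\begin{proof}
  The group $L$ is connected and commutes with $\rho$, so all $L$-translates of
  $X_w^u$ are $\rho$-stable and have the same class. This proves necessity. The
  cells of $\rho$ are the orbits of the parabolic subgroup $Q=BL$. If $X_w^u$ is
  $L$-stable, then $Qw.P = BLw.P \subset X_w$, so $X_w = \ov{Qw.P}$ is a union of
  cells. In the same way, $X^u$ is a union of cells of $\rho^{-1}$. Now apply
  Lemma~\ref{lem:strong} and Theorem~\ref{thm:strong} to the $\Gm$-action given
  by $\rho$.
\end{proof}

\begin{cor}
  The conormal variety of $X_w$ in the cotangent bundle $T^*X$ is rigid for $T
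  \times \Gm$, where $\Gm$ scales the fibers.
\end{cor}
\begin{proof}
  The bundle $T^*X$ is closed in $X \times \mathrm{Lie}(G)^\vee$. For a strongly
  dominant cocharacter of $T$, the fixed point $w.P$ is isolated in $T^*X$, and
  its cell is the conormal bundle of $Bw.P$. Hence Corollary~\ref{cor:semi}
  applies.
\end{proof}

\section{Non-filtrable varieties}\label{sec:cycles}

The implication from filtrable to rigid in \cite[Thm.~F]{GL} has the following
converse.

\begin{prop}\label{prop:converse}
  Let $X$ be a connected non-singular complete $\Gm$-variety with finitely many
  fixed points. Then $X$ is filtrable if and only if each cell closure is
  determined by its multiplicities among the effective $\Gm$-cycles of its
  dimension.
\end{prop}
\begin{proof}
  One direction is Corollary~\ref{cor:cells}. If $X$ is not filtrable, there is a
  chain with equal ends. All multiplicities of its cycle $\gamma$ vanish, so it
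  suffices to find a cell of dimension one. The dense cell of the inverse action
  is an affine space \cite{BB}, so its complement is a non-empty divisor. Some
  fixed point $p$ therefore has a cell of codimension one for the inverse action,
  and then $\dim X_p^+=1$.
\end{proof}

The remaining examples are toric. We use two standard facts.
\begin{itemize}
  \item[(T1)] Every non-singular toric variety is an open toric subvariety of a
  non-singular complete one (\cite{Su} and \cite[Thm.~11.1.9]{CLS}).
  \item[(T2)] Let $X$ be a non-singular complete toric variety, with $\Gm$ acting
  through its torus. Then $A^*_{\Gm}(X)$ is free over $\Q[t]$, it is generated as
  an algebra by Chern classes of equivariant line bundles, and its intersection
  pairing is non-degenerate. This follows from the Stanley--Reisner presentation
  and Poincar\'e duality, see \cite[\S10]{Da} and \cite[\S5.4]{Br}.
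\end{itemize}
In particular, multiplicities determine classes on such a variety.

\begin{example}\label{ex:cycle}
  The first non-filtrable toric variety was found by Jurkiewicz \cite{Ju}. Here
  is a simple one. In the fan of $(\bP^1)^3$, replace the ray $-e_i$ with $f_i =
  -e_i-2e_{i+1}$, for $i \in \Z/3$. None of the eight determinants vanishes while
  the coefficient grows from $0$ to $2$, so this is a complete fan. Only the cone
  $\langle f_1,f_2,f_3\rangle$ is singular. Subdivide it to obtain a non-singular
  toric variety $Y$. The cones
  \[
    \langle e_1,e_2,f_3 \rangle, \quad \langle f_1,e_2,f_3 \rangle, \quad
    \langle f_1,e_2,e_3 \rangle
  \]
  and their cyclic shifts form a ring of six adjacent cones. The two walls
  between the displayed cones are defined by $2x_3-x_1$ and $x_3$. Each form is
  positive on the interior of the later cone and at $(1,1,1)$. For a general
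  cocharacter with direction close to $(1,1,1)$, the fixed locus is thus finite,
  and the six curves $C_i$ given by the walls form a chain with equal ends. By
  Proposition~\ref{prop:converse}, some cell closure of $Y$ is not rigid.

  The competing cycle can be made reduced, as the definition in \cite{BCP}
  requires. For each $i$, take a toric divisor $D$ with $D \cdot C_i=1$.
  Linearize $L_i = \cO(\pm 2D)$ so that its weights at all fixed points are odd,
  with a positive weight at the start of $C_i$ and a negative weight at its end.
  Let $X$ be the fiber product of the bundles $\bP(L_i \oplus \cO)$ over $Y$.
  This is a toric variety with finitely many $\Gm$-fixed points. The non-zero
  vectors of $L_i$ over the open orbit of $C_i$ form infinitely many orbits. They
  have the same limits as $C_i$, viewed in the zero section, and their orbit maps
  have a common degree $w_i$. Choose $w_i$ of them for each $i$. The union
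  $\Gamma$ of their closures has class zero. If $\Omega$ is a one-dimensional
  cell closure of $X$ and the choices are general, then $[\Omega \cup \Gamma] =
  [\Omega]$.

  Projectivity of the fixed locus is also needed in Theorem~\ref{thm:cells}. Let
  $\Gm$ act on $Y \times \bP^2$ through the second factor only, with distinct
  weights. This action is filtrable, and its closed cell has dimension three. If
  $\gamma$ is the cycle of the chain above, then $\gamma \times \bP^2$ is an
  effective cycle of dimension three and class zero.
\end{example}

\section{Irreducible subvarieties of class zero}\label{sec:null}

We finish by constructing an irreducible competitor. The starting point is a
threefold with a large group of divisor classes on which the intersection form
vanishes identically.

\begin{lemma}\label{lem:cubes}
  There is a finite list of linear forms $c_g$ on $\Z^7$, each of one of the
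  types
  \[
    \pm x_i, \qquad x_i \pm x_j, \qquad 2x_i-x_j, \qquad x_i+x_j-x_k
  \]
  with distinct indices, such that $\sum_g c_g^3 = -8(x_1+\dots+x_7)^3$, and no
  form in the list is a negative multiple of another.
\end{lemma}
\begin{proof}
  Let $M$ be the additive monoid generated by the cubes of these forms. It
  contains $\pm x_i^3$ and $\pm(x_i-x_j)^3$. The identity
  \[
    (2x_i-x_j)^3 + (2x_j-x_i)^3 + 2(x_i+x_j)^3 = 9x_i^3+9x_j^3
  \]
  shows that it contains $\pm(x_i+x_j)^3$, and hence $\pm
  3(x_i^2x_j+x_ix_j^2)$. The cube $(x_i+x_j-x_k)^3$ differs from $-6x_ix_jx_k$ by
  an integer combination of these elements, so $-6x_ix_jx_k \in M$. It follows
  that $-(x_1+\dots+x_7)^3 \in M$. All our forms are primitive, so the last
  condition is achieved by deleting pairs $c,-c$.
\end{proof}

Write $c_g = \sum_i c_{gi}x_i$, and choose disjoint lines $\ell_1,\dots,\ell_7
\subset \bP^3$. Choose distinct points $q_g$, with $q_g \in \ell_i$ if
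$c_{gi}=-1$, and with $q_g$ on none of the lines if $c_g$ has no negative
coefficient. Let $\pi : N \to \bP^3$ be the blow-up of these points, with
exceptional divisors $E_g$, and let $H$ be the pullback of a plane. For $a \in
\Z^7$ set
\[
  A(a) = \sum_i a_i A_i \,, \quad\text{where}\quad
  A_i = 2H + \sum_g c_{gi} E_g \,.
\]
Since $E_g^3=1$, Lemma~\ref{lem:cubes} gives $A(a)^3=0$ for all $a$. By
polarization,
\begin{equation}\label{eq:null}
  A(a) \cdot A(a') \cdot A(a'') = 0 \quad \text{for all } a,a',a'' \in \Z^7 \,.
\end{equation}
Set $B_i = \ell_i \cup \{q_g \mid c_{gi} \neq 0\}$. Each point of $\bP^3$ lies in
at most three of the sets $B_i$. A quadric $Q \supset \ell_i$ gives an effective
divisor $\pi^*Q + \sum_g c_{gi}E_g$ of class $A_i$, which agrees with $Q$ outside
$B_i$. In the same way, planes containing $\ell_i$ give effective divisors of
class $A_i-H$.

\begin{lemma}\label{lem:sections}
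  {\rm(a)} For any two points $z,z' \in N$ there is a basis $b_1,\dots,b_7$ of
  $\Z^7$ such that each $\cO(A(b_j))$ has a section that is non-zero at both $z$
  and $z'$.\smallskip

  \noindent{\rm(b)} For $x \in \bP^3 \ssm \bigcup B_i$ there are sections
  $\eta_i$ of $\cO(A_i)$, $1 \leq i \leq 4$, whose common zero scheme is the
  reduced point $x \in N$.
\end{lemma}
\begin{proof}
  (a) Choose $i$ such that $B_i$ contains neither $\pi(z)$ nor $\pi(z')$. Then
  $z$ and $z'$ are not base points of $A_i-H$ or $A_i$. At most two points $q_g$
  belong to $\{\pi(z),\pi(z')\}$. The corresponding inequalities $c_g \leq 0$
  define a cone with non-empty interior, which is invariant under translation by
  the $i$-th standard basis vector $b_1$. So $b_1$ extends to a basis
  $b_1,\dots,b_7$ of $\Z^7$ inside this cone. For large $k$, the divisor
  $A(b_j)+kH$ is the sum of a base point free divisor and $\sum_{c_g(b_j)>0}
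  c_g(b_j)E_g$, and the latter avoids $z$ and $z'$. Adding $k(A_i-H)$, we see
  that $z$ and $z'$ are not base points of $A(b_j+kb_1)$. Replace $b_j$ with
  $b_j+kb_1$ for $j \geq 2$.

  (b) Let $Q_i$ be a general quadric containing $\ell_i$ and $x$. Its
  differential at $x$ is general, so it suffices to show that $\bigcap_{i=1}^4
  (Q_i \cup B_i) = \{x\}$. Suppose that $z \neq x$ lies in exactly $k$ of the
  sets $B_1,\dots,B_4$, so that $k \leq 3$. Membership of $z$ in the intersection
  imposes $4-k$ independent conditions on $(Q_1,\dots,Q_4)$. For $k=0,1,2,3$,
  such points $z$ form a set of dimension at most $3,1,0,0$, respectively. This
  is less than $4-k$ in each case.
\end{proof}

The next lemma uses the embedding method of W{\l}odarczyk \cite{Wl} and Hausen
\cite{Ha}. We give the argument because we must control the Picard group.

\begin{lemma}\label{lem:toric}
  There is a morphism $f : N \to Y$ to a non-singular complete toric variety,
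  whose image meets the dense torus, such that $f^*\Pic(Y) \subset A(\Z^7)$. In
  addition, $Y$ has toric prime divisors $D_1,\dots,D_4$ with $f^*\cO(D_i) \cong
  \cO(A_i)$, and a torus-fixed point outside $D_1 \cup \dots \cup D_4$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:sections}(a) and quasi-compactness of $N \times N$, there are
  finitely many bases $(b_{\mu j})_j$ of $\Z^7$ and non-zero sections $s_{\mu j}$
  of $\cO(A(b_{\mu j}))$, such that any two points of $N$ lie in a common set
  $N_\mu = \{s_{\mu 1} \cdots s_{\mu 7} \neq 0\}$. Let $\Gm^7$ act on the affine
  space with coordinates $x_{\mu j}$, with weights $b_{\mu j}$. The open subset
  $\{x_{\mu 1} \cdots x_{\mu 7} \neq 0\}$ is a trivial principal bundle over an
  affine space $Y_\mu$. These affine spaces glue to a non-singular toric
  prevariety, and the sections define a morphism from $N$ to it. The image lies
  in the open toric subset
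  \[
    Y^\circ = \bigcup_{z \in N} \ \bigcap_{\mu \,:\, z \in N_\mu} Y_\mu \,.
  \]
  Any two points of $Y^\circ$ lie in a common $Y_\mu$, so $Y^\circ$ is separated.
  Its Picard group is generated by the line bundles $L_1,\dots,L_7$ associated
  with the basic characters of $\Gm^7$, and $L_i$ pulls back to $\cO(A_i)$.

  Complete $Y^\circ$ by (T1) and extend the bundles $L_i$. Over this completion,
  let $Y$ be the fiber product of the bundles $\bP(L_i \oplus \cO)$ for $1 \leq i
  \leq 4$, and let $D_i$ be the zero section of the $i$-th factor. Non-zero
  sections of $\cO(A_1),\dots,\cO(A_4)$ lift our morphism to the total space of
  $L_1 \oplus \dots \oplus L_4$ over $Y^\circ$. This defines $f$. Any torus-fixed
  point at infinity in all four factors lies outside the divisors $D_i$.
\end{proof}

\begin{thm}\label{thm:counter}
  There is a non-singular complete toric variety $X$, with $\Gm$ acting through
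  its torus, that contains a cell closure $\Omega \cong \bP^4$ and a prime $Z$
  with $[Z] = -[\Omega]$. For the diagonal action on $X \times X$, the cell
  closure $\Omega \times \Omega$ and the prime $Z \times Z$ are distinct and have
  the same class.
\end{thm}
\begin{proof}
  We map $N \times \bP^1$ to a toric variety in which its class is zero, and then
  flip a projective space that meets it in one point.\smallskip

  \emph{The flip.} Let $Y$ be as in Lemma~\ref{lem:toric}, set $n = \dim Y$, and
  let $\bA^n \subset Y$ be a toric chart disjoint from the divisors $D_i$. Let
  $Y'$ be the product of $\bP^1$ with the total space of $\bigoplus_{i=1}^4
  \cO(D_i)$. Let $\Delta_i \subset Y'$ be the divisor where the $i$-th fiber
  component vanishes, for $i \leq 4$, and let $\Delta_5$ be the divisor over
  $\infty \in \bP^1$. There is a toric chart $U = \bA^n \times \bA^5 \subset Y'$
  whose last coordinates $y_1,\dots,y_5$ define these divisors. For $i \leq 4$,
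  $y_i$ is the $i$-th fiber component divided by the canonical section of
  $\cO(D_i)$, and $y_5$ is the inverse of the standard coordinate on $\bP^1$.
  Notice that $1/y_i$ is regular on $Y' \ssm \Delta_i$.

  Let $\kappa = \langle v_1,\dots,v_n,e_1,\dots,e_5 \rangle$ be the cone of $U$,
  where $e_i$ is the ray of $\Delta_i$. The character $y_i$ is the dual basis
  vector $e_i^*$. Set
  \[
    v_0 = e_1+\dots+e_5-v_1-\dots-v_n \,, \qquad
    K = \kappa + \langle v_0 \rangle \,.
  \]
  Let $\gamma$ be a cone of $Y'$ that omits some ray $e_i$. Then $e_i^* \leq 0$
  on $\gamma$. Choose a linear form $m$ that is non-negative on $\kappa$ and
  non-positive on $\gamma$, and vanishes on each of them exactly along $\kappa
  \cap \gamma$. For large $k$, the form $m+ke_i^*$ has the same properties and is
  positive on $v_0$. Hence $K \cap \gamma = \kappa \cap \gamma$ is a face of both
  $K$ and $\gamma$. The faces of $K$ and the cones $\gamma$ therefore form a fan.

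  The variety of $K$ is the affine cone over the Segre embedding of $\bP^4 \times
  \bP^n$. It has two small resolutions. The maximal cones of the first omit one
  vector $v_j$, and its exceptional locus is $R \cong \bP^n$, the orbit closure
  of $\langle e_1,\dots,e_5 \rangle$. The maximal cones of the second omit one
  vector $e_i$, and its exceptional locus is $\Omega \cong \bP^4$, the orbit
  closure of $\langle v_0,\dots,v_n \rangle$. Use the first resolution and
  complete the fan by (T1) to obtain $X_0$. Then switch to the second resolution
  to obtain $X$. Both varieties are non-singular and complete, we have $X_0 \ssm
  R = X \ssm \Omega$, and the blow-ups of $X_0$ along $R$ and of $X$ along
  $\Omega$ coincide. Moreover, $X_0$ contains the open subset $Y'' = U \cup (Y'
  \ssm \bigcap \Delta_i)$ of $Y'$, and $R \cap Y'' = U \cap \bigcap \Delta_i$.

  Let $\Gm$ act through the cocharacter $-e_5$, that is, by the standard action
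  on the factor $\bP^1$. Let $p \in X$ be the point given by the cone that omits
  $e_5$. Since $-e_5 = e_1+\dots+e_4-v_0-\dots-v_n$, the tangent weights at $p$
  are $1$ along $\Omega$ and $-1$ in the normal directions. So $p$ is an isolated
  fixed point, $\Omega = \ov{X_p^+}$, and $e_p(\Omega)=t^{-4}$.\smallskip

  \emph{A subvariety of class zero.} Choose a general point $x \in N$, so that
  $f(x) \in \bA^n$, and choose $\eta_1,\dots,\eta_4$ as in
  Lemma~\ref{lem:sections}(b). Together with $f$ and the identity of $\bP^1$,
  these sections define an equivariant morphism $\phi : N \times \bP^1 \to Y'$.
  The scheme-theoretic inverse image of $\bigcap \Delta_i$ is the reduced point
  $\xi = (x,\infty)$, and $\phi(\xi) \in U$. Hence $\phi$ maps into $Y'' \subset
  X_0$, we have $\phi^{-1}(R)=\xi$, and $\phi$ is birational onto its image.

  Every line bundle on $Y''$ extends to $Y'$. An equivariant line bundle on $X_0$
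  therefore pulls back to the external product of some $\cO(A(a))$, with trivial
  action, and an equivariant line bundle on $\bP^1$. By \eqref{eq:null}, every
  product of Chern classes of such bundles has integral zero on $N \times \bP^1$.
  It follows from (T2) that $\phi_*[N \times \bP^1]=0$ in
  $A_4^{\Gm}(X_0)$.\smallskip

  \emph{Its strict transform.} Let $Z \subset X$ be the strict transform of
  $\phi(N \times \bP^1)$. Its class restricts to zero on $X \ssm \Omega$. By the
  exact sequence
  \[
    A_4^{\Gm}(\Omega) \to A_4^{\Gm}(X) \to A_4^{\Gm}(X \ssm \Omega) \,,
  \]
  we have $[Z]=c\,[\Omega]$ for some $c \in \Q$. Let $\wt Z$ be the blow-up of $N
  \times \bP^1$ at $\xi$. Since $\phi^{-1}(R)=\xi$, we obtain an equivariant
  birational morphism $\wt Z \to Z$. The inverse image of $\Omega$ is the
  exceptional divisor, which is embedded in $\Omega$ as a hyperplane by the
  differentials of $y_1,\dots,y_5$. The only point of $\wt Z$ over $p$ is the
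  tangent direction of $\{x\} \times \bP^1$. The tangent weights there are
  $(-1,1,1,1)$. Hence $e_p(Z)=-t^{-4}$ and $c=-1$. The statement about $X \times
  X$ follows by taking exterior products.
\end{proof}

The variety in Theorem~\ref{thm:counter} has fixed components of positive
dimension, while the competitors in Example~\ref{ex:cycle} are reducible. We have
not been able to decide the remaining case.

\begin{question}\label{q:open}
  Let $X$ be a non-singular complete $\Gm$-variety with finitely many fixed
  points that is not filtrable. Can a cell closure have the same class as a
  different prime?
\end{question}

\end{document}
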